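\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\tro}{\sim_{\rm TRO}}

\begin{document}

\title{Morita equivalence for quantum graphs via linking systems}
\author{Claude}
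\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L07, 47L25, 16D90.}
\thanks{{\it Key words and phrases:} Quantum graphs, Morita equivalence, linking algebra, ternary rings of operators, operator systems.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chatzinikolaou, Hoefer, Koutsonikos-Kouloumpis and Paraskevas that two irreducibly acting quantum graphs are Morita equivalent exactly when they are full pullbacks of one quantum graph. We take for the latter the linking operator system of the equivalence, so that the pullback maps are the compressions to the two diagonal corners. This replaces the construction and comparison of skeletons, and it shows that for TRO-equivalence the irreducibility hypothesis is unnecessary. We also prove directly the remaining ingredient, due to Eleftherakis, Kakariadis and Todorov, that $\Delta$-equivalence and TRO-equivalence agree for irreducibly acting operator systems of matrices.
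\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum graphs and Morita equivalence}
In Weaver's approach \cite{Wea12,Wea21}, a quantum graph is an operator system $\S\subseteq B(H)$ together with a von Neumann algebra $\A\subseteq B(H)$ whose commutant acts on $\S$ from both sides. Finite graphs are the case in which $\A$ is the algebra of diagonal matrices.

Eleftherakis, Kakariadis and Todorov \cite{EKT21} introduced two equivalence relations of Morita type for operator systems. The first, TRO-equivalence, is spatial. The second, $\Delta$-equivalence, allows a change of representation. They proved that the two agree for irreducibly acting systems of matrices, and that for graphs they hold precisely when the graphs are full pullbacks of isomorphic graphs. Chatzinikolaou, Hoefer, Koutsonikos-Kouloumpis and Paraskevas \cite{CHKP26} defined full pullbacks of quantum graphs and obtained the following extension as their main result. The terminology is recalled in Section~\ref{sec:prelim}.

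\medskip
\noindent
{\bf Theorem A.} (\cite[Theorem A]{CHKP26}; Theorems \ref{T:pullback} and \ref{T:delta})
{\it For quantum graphs $(\S,\A)$ and $(\T,\B)$ that act irreducibly on finite-dimensional Hilbert spaces $H$ and $K$, the following are equivalent:
\begin{enumerate}
\item $\S\tro\T$.
\item $\S\sim_\Delta\T$.
\item Both $(\S,\A)$ and $(\T,\B)$ are full pullbacks of some quantum graph $(\R,\C)$ on a finite-dimensional Hilbert space.
\item There are a finite-dimensional Hilbert space $L$, a C*-algebra $\C\subseteq B(L)$ and unital $*$-homomorphisms $\theta\colon\C\to\A$ and $\varrho\colon\C\to\B$ with
\[
\T^{\rightarrow\varrho}=\S^{\rightarrow\theta},\quad
\T=(\S^{\rightarrow\theta})^{\leftarrow\varrho}\qand
\S=(\T^{\rightarrow\varrho})^{\leftarrow\theta}.
\]
\end{enumerate}}
\medskip

Most of the proof in \cite{CHKP26} concerns [(i) $\Rightarrow$ (iii)]. There, the multiplier algebras of $\S$ and $\T$ are split into blocks, and each system is reduced by slice maps to a smaller quantum graph, its skeleton. The TRO is then enlarged to one that links the multiplier algebras, and its blocks are computed with \cite[Theorem 3.2]{Ele12} in order to match the two skeletons. The equivalence [(i) $\Leftrightarrow$ (ii)] is quoted from \cite[Theorem 7.5]{EKT21}.

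\subsection{Morita equivalence via linking systems}
Our observation is that the common quantum graph can be written down at once. If $\S\tro\T$ via $\M$, we take
\[
\R=\begin{pmatrix}\S&[\S\M^*]\\ [\M\S]&\T\end{pmatrix}\subseteq B(H\oplus K),
\]
and we let $\C$ be the commutant of the $*$-algebra of operators that multiply $\R$ into itself. Then $\C\subseteq\A\oplus\B$, and the two coordinate maps are full pullbacks, each with a single Kraus operator. No decomposition of $\S$, $\T$ or $\M$ is needed, and neither is irreducibility.

\medskip
\noindent
{\bf Theorem B.} (Theorem \ref{T:pullback})
{\it Items {\rm (i)}, {\rm (iii)} and {\rm (iv)} of Theorem A are equivalent for all quantum graphs on finite-dimensional Hilbert spaces.}
\medskip

Irreducibility enters only in [(ii) $\Rightarrow$ (i)], where it cannot be omitted. We prove that implication by restricting a TRO-equivalence twice, once from each side, without C*-envelopes or multiplier algebras. Beyond finite-dimensional $*$-algebra theory, the whole proof of Theorem A assumes only the textbook facts on completely positive maps listed in Subsection~\ref{sec:opsys}.

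Several of the ideas have earlier sources. The system $\R$ is modelled on the linking algebra of Brown, Green and Rieffel \cite{BGR77}. The description of a $*$-homomorphism by its intertwiners is Kornell's \cite{Kor11}. The product $[\Y^*\X]$ in the proof of [(iv) $\Rightarrow$ (i)] is taken from \cite{CHKP26}; we note that it is already a TRO. Lemma~\ref{L:rigid} is a form of Arveson's boundary theorem for matrices \cite{Arv10}, see also \cite[Proposition 7.1]{EKT21}. We include a proof, which combines the averaging used in \cite{Far11,HU18} with a commutator identity familiar from the fixed point theory of quantum channels. Lemma~\ref{L:restrict} is a concrete case of Rieffel induction, whose use for operator systems goes back to \cite{EKT21}.

\subsection{Contents}
Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:main} we construct the linking quantum graph, prove Theorem B, and then treat $\Delta$-equivalence. We close with remarks that recover the classical case and the comparison of skeletons.

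\section{Preliminaries}\label{sec:prelim}

\subsection{Operator systems and TROs}\label{sec:opsys}
Square brackets denote closed linear span, and ucp stands for unital completely positive. We regard $B(H)$, $B(K)$ and $B(H,K)$ as corners of $B(H\oplus K)$.

We use the following facts, for which see \cite{Pau02}. A ucp map from an operator system into $B(H)$ has a ucp extension to any larger operator system (Arveson). A ucp map $\Phi$ from a unital C*-algebra into $B(H)$ has the form $W^*\pi(\cdot)W$, with $\pi$ a unital $*$-representation and $W$ an isometry (Stinespring); in particular $\Phi(x)^*\Phi(x)\le\Phi(x^*x)$. If $H$ and $L$ are finite-dimensional, a ucp map from an operator system in $B(L)$ into $B(H)$ has the form $\sum_{i=1}^r v_i^*(\cdot)v_i$ (Choi); we call $(v_i)\subseteq B(H,L)$ a \emph{Kraus family}. Finally, a unital map on an operator system is a complete isometry if and only if it is a complete order embedding.

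Suppose that $v_1,\dots,v_r\in B(H,L)$ satisfy $\sum_i v_i^*v_i=I_H$. Expanding the left-hand side below shows that
\begin{equation}\label{eq:comm}
\sum_i(xv_i-v_iy)^*(xv_i-v_iy)=\sum_i v_i^*x^*xv_i-y^*y
\quad\text{whenever}\quad y=\sum_i v_i^*xv_i.
\end{equation}

A \emph{TRO} is a closed subspace $\M\subseteq B(H,K)$ with $\M\M^*\M\subseteq\M$. If $\M$ is finite-dimensional, then the C*-algebra $[\M\M^*]$ has a unit $z$. This unit satisfies $zm=m$ for $m\in\M$, because $(I-z)mm^*=0$.

Operator systems $\S\subseteq B(H)$ and $\T\subseteq B(K)$ are \emph{TRO-equivalent via} a TRO $\M\subseteq B(H,K)$, written $\S\tro\T$, if
\[
I_H\in[\M^*\M],\quad I_K\in[\M\M^*],\quad \M^*\T\M\subseteq\S\qand\M\S\M^*\subseteq\T.
\]
In this case $\M\S\subseteq[\M\S\M^*\M]\subseteq[\T\M]$ and $\T\M\subseteq[\M\M^*\T\M]\subseteq[\M\S]$. Hence
\begin{equation}\label{eq:E}
[\M\S]=[\T\M],\quad \M^*\M\subseteq\S\qand\M\M^*\subseteq\T.
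\end{equation}
We write $\S\sim_\Delta\T$ if $\varphi(\S)\tro\psi(\T)$ for some unital complete order embeddings $\varphi$ and $\psi$ on Hilbert spaces of arbitrary dimension.

Call a closed subspace $H_0\subseteq H$ \emph{norming} for $\S$ if it reduces $\S$ and $s\mapsto s|_{H_0}$ is completely isometric. The system $\S$ \emph{acts irreducibly} if $H$ is its only norming subspace.

\subsection{Quantum graphs and pullbacks}
Quantum graphs act on finite-dimensional spaces throughout, and the algebras $\A$, $\B$, $\C$ contain the identity operator. A \emph{quantum graph} on $H$ is a pair $(\S,\A)$, where $\A\subseteq B(H)$ is a C*-algebra and $\S\subseteq B(H)$ is an operator system with $\A'\S\A'\subseteq\S$. It acts irreducibly if $\S$ does.

Let $\C\subseteq B(L)$ be a C*-algebra with $\dim L<\infty$, and let $\R\subseteq B(L)$ be a $\C'$-bimodule. Let $\theta\colon\C\to\A$ be a unital $*$-homomorphism with Kraus family $(v_i)\subseteq B(H,L)$. Following \cite{Wea21}, set
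\[
\S^{\rightarrow\theta}=\sum_{i,j}[\C'v_i\S v_j^*\C']\qand
\R^{\leftarrow\theta}=\sum_{i,j}[\A'v_i^*\R v_j\A'].
\]
When $(\R,\C)$ is a quantum graph, $(\S,\A)$ is a \emph{full pullback} of $(\R,\C)$, in the sense of \cite[Subsection 1.3]{CHKP26}, if $\theta$ and $(v_i)$ can be chosen so that $\theta$ is injective and
\begin{equation}\label{eq:pullback}
v_i^*\R v_j\subseteq\S\qand v_i\S v_j^*\subseteq\R\quad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{L:inter}
With the notation above, set
\[
\X_\theta=\{v\in B(H,L): cv=v\theta(c)\text{ for all }c\in\C\}.
\]
Then $\X_\theta\X_\theta^*\subseteq\C'$ and $\X_\theta=\sum_i\C'v_i$. Moreover,
\[
\S^{\rightarrow\theta}=[\X_\theta\S\X_\theta^*]\qand\R^{\leftarrow\theta}=[\X_\theta^*\R\X_\theta].
\]
\end{lemma}

\begin{proof}
The inclusions $\X_\theta\X_\theta^*\subseteq\C'$ and $\C'\X_\theta\A'\subseteq\X_\theta$ follow from the definition. For $x=c$ and $y=\theta(c)$ the right-hand side of \eqref{eq:comm} is zero, so every $v_i$ lies in $\X_\theta$. Conversely, if $v\in\X_\theta$ then $v=\sum_i(vv_i^*)v_i\in\sum_i\C'v_i$. This proves the first two claims and the formula for $\S^{\rightarrow\theta}$. As $\R$ is a $\C'$-bimodule, we also get $\sum_{i,j}v_i^*\R v_j=[\X_\theta^*\R\X_\theta]$, and this space is already an $\A'$-bimodule.
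\end{proof}

\section{Morita equivalence for quantum graphs}\label{sec:main}

\subsection{The linking quantum graph}
Let $(\S,\A)$ and $(\T,\B)$ be quantum graphs on $H$ and $K$ with $\S\tro\T$ via $\M$. Using \eqref{eq:E}, set $\E=[\M\S]=[\T\M]$. On $L=H\oplus K$ define
\[
\R=\begin{pmatrix}\S&\E^*\\ \E&\T\end{pmatrix},\qquad
\D=\{x\in B(L): x\R\subseteq\R,\ x^*\R\subseteq\R\},\qquad \C=\D'.
\]

\begin{proposition}\label{P:link}
The pair $(\R,\C)$ is a quantum graph, and $(\S,\A)$ and $(\T,\B)$ are full pullbacks of it.
\end{proposition}

\begin{proof}
The space $\R$ is an operator system and a bimodule over the unital $*$-algebra $\D=\C'$, so $(\R,\C)$ is a quantum graph.

The algebra $\D$ contains $\A'\oplus\B'$, because left multiplication by $\A'$ preserves $\S$ and $\E^*=[\S\M^*]$, and left multiplication by $\B'$ preserves $\T$ and $\E=[\T\M]$. It contains $\M$, because
\[
\M\S\subseteq\E,\quad\M\E^*\subseteq\T,\quad\M^*\T\subseteq\E^*\qand\M^*\E\subseteq\S.
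\]
Consequently every element of $\C$ has the form $a\oplus b$, where $a\in\A$, $b\in\B$ and $bm=ma$ for all $m\in\M$.

The coordinate maps $\theta(a\oplus b)=a$ and $\varrho(a\oplus b)=b$ are thus unital $*$-homomorphisms from $\C$ into $\A$ and $\B$. They are injective: $a=0$ gives $b\M=0$ and so $b=0$, while $b=0$ gives $\M a=0$ and so $a=0$. The inclusion $v\colon H\to L$ is by itself a Kraus family for $\theta$, and we have $v^*\R v=\S$ and $v\S v^*\subseteq\R$. The inclusion $K\to L$ does the same for $\varrho$ and $\T$.
\end{proof}

\subsection{TRO-equivalence and common pullbacks}

\begin{theorem}\label{T:pullback}
For any quantum graphs $(\S,\A)$ and $(\T,\B)$ on $H$ and $K$, items {\rm (i)}, {\rm (iii)} and {\rm (iv)} of Theorem A are equivalent.
\end{theorem}

\begin{proof}
\noindent[(i) $\Rightarrow$ (iii)]. This is Proposition~\ref{P:link}.

\medskip
\noindent[(iii) $\Rightarrow$ (iv)]. Let $\theta$ and $\varrho$ implement the two full pullbacks. Let $(v_i)$ be a Kraus family for $\theta$ that satisfies \eqref{eq:pullback}, and write $\X=\X_\theta$. By Lemma~\ref{L:inter} we have
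\[
\X^*\R\X\subseteq\S,\quad\X\S\X^*\subseteq\R\qand I_H=\sum_iv_i^*v_i\in[\X^*\X].
\]
The same lemma shows that $\X$ is a TRO and that $[\X\X^*]$ is an ideal of $\C'$. The unit $z$ of this ideal is central in $\C'$, and therefore belongs to $\C$. Since $zv_i=v_i$ we get $\theta(z)=I_H$, so $z=I_L$ by injectivity. Hence
\[
\R\subseteq[\X\X^*\R\X\X^*]\subseteq[\X\S\X^*]\subseteq\R
\qand
\S\subseteq[\X^*\X\S\X^*\X]\subseteq[\X^*\R\X]\subseteq\S.
\]
That is, $\S^{\rightarrow\theta}=\R$ and $\R^{\leftarrow\theta}=\S$. Likewise $\T^{\rightarrow\varrho}=\R$ and $\R^{\leftarrow\varrho}=\T$, which gives (iv).

\medskip
\noindent[(iv) $\Rightarrow$ (i)]. Write $\X=\X_\theta$, $\Y=\X_\varrho$ and $\R=\S^{\rightarrow\theta}=\T^{\rightarrow\varrho}$, and set $\M=[\Y^*\X]$. By Lemma~\ref{L:inter} we have
\[
\M\M^*\M\subseteq[\Y^*(\X\X^*)(\Y\Y^*)\X]\subseteq[\Y^*\C'\X]=\M,
\]
so $\M$ is a TRO, and
\[
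[\M\S\M^*]=[\Y^*\R\Y]=\T\qand[\M^*\T\M]=[\X^*\R\X]=\S.
\]
The unit of $[\M\M^*]$ acts as a left identity on $[\M\S\M^*]$. This space contains $I_K$, so the unit is $I_K$. By symmetry $I_H\in[\M^*\M]$, and thus $\S\tro\T$.
\end{proof}

\subsection{$\Delta$-equivalence of irreducibly acting systems}
We need two lemmas. The first finds an irreducibly acting system inside its other representations. The second carries a norming subspace across a TRO-equivalence.

\begin{lemma}\label{L:rigid}
Let $\S$ act irreducibly on a finite-dimensional space $H$, and let $\varphi\colon\S\to B(G)$ be a unital complete order embedding.
\begin{enumerate}
\item If $w_1,\dots,w_r\in B(H,G)$ satisfy $\sum_iw_i^*\varphi(s)w_i=s$ for all $s\in\S$, then $\varphi(s)w_i=w_is$ for all $s\in\S$ and all $i$.
\item If $\dim G<\infty$, there is an isometry $V\colon H\to G$ with $\varphi(s)V=Vs$ for all $s\in\S$.
\end{enumerate}
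\end{lemma}

\begin{proof}
(i) Extend $\varphi$ to a ucp map on $B(H)$, and set $\Phi=\sum_iw_i^*\varphi(\cdot)w_i$. This is a ucp map on $B(H)$ that fixes $\S$ pointwise. Let $P$ be a limit point of the averages $\frac1n(\Phi+\dots+\Phi^n)$. Then $P$ is ucp, fixes $\S$ pointwise, and satisfies $P\Phi=P=P^2$.

Let $(e_k)$ be a Kraus family for $P$ and set $N=\sum_ke_kH$. A positive operator is annihilated by $P$ exactly when it vanishes on $N$, so $N$ does not depend on the Kraus family. As $(e_ke_l)$ is a Kraus family for $P^2=P$, we also have $N=\sum_{k,l}e_ke_lH$. For $s\in\S$, equation \eqref{eq:comm} gives
\[
\sum_k(se_k-e_ks)^*(se_k-e_ks)=P(s^*s)-s^*s,
\]
and $P$ annihilates the right-hand side. Hence each $se_k-e_ks$ vanishes on $N$, that is, $se_ke_l=e_kse_l$. It follows that $N$ is invariant for $\S$, and so reduces it. It is norming because $s=\sum_ke_k^*(s|_N)e_k$. Therefore $N=H$, which means that $P$ annihilates no non-zero positive operator.

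Finally, \eqref{eq:comm} and the inequality $\varphi(s)^*\varphi(s)\le\varphi(s^*s)$ give
\[
0\le\sum_i(\varphi(s)w_i-w_is)^*(\varphi(s)w_i-w_is)\le\Phi(s^*s)-s^*s.
\]
The last operator is annihilated by $P$, so it is zero.

\medskip
\noindent
(ii) Let $(w_i)$ be a Kraus family for $\varphi^{-1}\colon\varphi(\S)\to B(H)$. By (i), each $w_i$ intertwines $s$ with $\varphi(s)$. Write $H=\bigoplus_jH_j$ as a sum of minimal reducing subspaces for $\S$. The maps $s\mapsto s|_{H_j}$ are pairwise unitarily inequivalent, since omitting a repeated summand would leave a proper norming subspace. As $\sum_iw_i^*w_i=I_H$, for each $j$ there is an $i$ with $w_i|_{H_j}\ne0$. By Schur's lemma, a scalar multiple $u_j$ of this restriction is an isometry, and $u_j^*u_k=0$ for $j\ne k$. Define $V$ to be $u_j$ on $H_j$.
\end{proof}

\begin{lemma}\label{L:restrict}
Let $\S\subseteq B(H)$ and $\T\subseteq B(K)$ be finite-dimensional operator systems on arbitrary Hilbert spaces, with $\S\tro\T$. If $H_0$ is a finite-dimensional norming subspace for $\S$, then $\T$ has a finite-dimensional norming subspace $K_0$ with $\S|_{H_0}\tro\T|_{K_0}$.
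\end{lemma}

\begin{proof}
Let $\M$ implement the equivalence. Since $[\M\M^*]\subseteq\T$ is finite-dimensional, we can write $I_K=\sum_{i=1}^rm_in_i^*$ with $m_i,n_i\in\M$. Then $K=\sum_im_iH$ and $\M\subseteq\sum_im_i\S$. In particular, $\M$ and $K_0:=[\M H_0]$ are finite-dimensional.

By \eqref{eq:E} we have $\T K_0\subseteq[\M\S H_0]=K_0$ and $\M^*K_0\subseteq[\S H_0]=H_0$. Thus $H_0\oplus K_0$ reduces $\S$, $\T$ and $\M$. Restriction to it preserves products and adjoints, so $\S|_{H_0}\tro\T|_{K_0}$ via $\M|_{H_0}$.

Suppose that $t=(t_{kl})\in M_n(\T)$ is positive on $K_0^n$. The matrix $(m_i^*t_{kl}m_j)\in M_{nr}(\S)$ is then positive on $H_0^{nr}$, and hence on $H^{nr}$ because $H_0$ is norming. As $K=\sum_im_iH$, this says that $t\ge0$. So restriction to $K_0$ is a complete order embedding of $\T$.
\end{proof}

\begin{theorem}\label{T:delta}
Let $\S$ and $\T$ act irreducibly on finite-dimensional spaces $H$ and $K$. Then $\S\sim_\Delta\T$ if and only if $\S\tro\T$.
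\end{theorem}

\begin{proof}
TRO-equivalence implies $\Delta$-equivalence by definition. Conversely, let $\varphi\colon\S\to B(H_1)$ and $\psi\colon\T\to B(K_1)$ be unital complete order embeddings with $\varphi(\S)\tro\psi(\T)$ via $\M$.

We first arrange that $H$ sits inside $H_1$. Let $p$ be the projection of $H_1\oplus K_1$ onto $H_1$, and let $\alpha\colon B(H_1)\to B(H)$ be a ucp extension of $\varphi^{-1}$. By Stinespring's theorem we can write
\[
\alpha(px|_{H_1})=W^*\pi(x)W\quad\text{for }x\in B(H_1\oplus K_1).
\]
After adding the identity representation to $\pi$, we may assume that $\pi$ is faithful. The isometry $W$ maps into the range of $\pi(p)$, since $W^*\pi(p)W=I_H$. Replace $H_1$ and $K_1$ by the ranges of $\pi(p)$ and $\pi(I-p)$, and replace $\varphi$, $\psi$ and $\M$ by their images under $\pi$. Now $W\colon H\to H_1$ satisfies $W^*\varphi(s)W=s$, and Lemma~\ref{L:rigid}(i) gives $\varphi(s)W=Ws$. So $W$ identifies $H$ with a norming subspace for $\varphi(\S)$ on which $\varphi(s)$ acts as $s$.

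By Lemma~\ref{L:restrict} there is a finite-dimensional norming subspace $K_0$ for $\psi(\T)$ with
\[
\S\tro\psi(\T)|_{K_0}.
\]
Lemma~\ref{L:rigid}(ii), applied to $t\mapsto\psi(t)|_{K_0}$, identifies $K$ with a norming subspace of $K_0$ on which $\psi(t)$ acts as $t$. Apply Lemma~\ref{L:restrict} to the displayed equivalence, this time starting from $K\subseteq K_0$. We obtain a norming subspace $H_0\subseteq H$ for $\S$ with $\S|_{H_0}\tro\T$. Since $\S$ acts irreducibly, $H_0=H$.
\end{proof}

Theorems~\ref{T:pullback} and \ref{T:delta} together prove Theorem A. The remarks below are not needed for the proof.

\begin{remark}
Theorem~\ref{T:delta} fails without irreducibility. The systems $\bC I_2\subseteq M_2$ and $\bC$ are completely order isomorphic. They are not TRO-equivalent, because for $m\in B(\bC^2,\bC)$ the operator $m^*m$ is scalar only when $m=0$.

On the other hand, if $\S$ and $\T$ act irreducibly then so does their linking system $\R$. Indeed, $\R$ contains the projection onto $H$, so a norming subspace for $\R$ is the direct sum of norming subspaces for $\S$ and $\T$.
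\end{remark}

\begin{remark}
Suppose that $\S$ and $\T$ are the operator systems of graphs with vertex sets $V_1$ and $V_2$, and that $\A$ and $\B$ are the diagonal algebras. Then $\D$ contains the diagonal matrices, so $\R$ is the operator system of a graph on $V_1\sqcup V_2$ that contains the two given graphs as induced subgraphs. The minimal projections of the abelian algebra $\C$ partition $V_1\sqcup V_2$. Each part meets both $V_1$ and $V_2$, since $\theta$ and $\varrho$ are injective. Whether two vertices are adjacent or equal depends only on their parts, since $\R$ is a $\C'$-bimodule. Hence both graphs are full pullbacks of the quotient graph, as in \cite[Corollary 7.6]{EKT21}.
\end{remark}

\begin{remark}
The proof in \cite{CHKP26} also shows that TRO-equivalent irreducibly acting quantum graphs have unitarily equivalent skeletons. This can be read off from $(\R,\C)$. The corner of $\D$ on $H$ is the multiplier algebra $\A_\S=\{a\in B(H):a\S\cup a^*\S\subseteq\S\}$. Write $\A_\S=\bigoplus_iM_{\alpha_i}\otimes I_{n_i}$, and set $e=\bigoplus_i\varepsilon_{11}\otimes I_{n_i}$, where $\varepsilon_{11}$ is the first matrix unit. The skeleton of \cite[Subsection 3.2]{CHKP26} is the pair $(e\S e,\A_\S'e)=(e\R e,\C e)$ on $eH$.

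The algebra $e\D e$ is abelian. The ideal of $\D$ generated by $e$ contains $I_H$, hence $\M$, and hence $I_K$. So $e$ is an abelian projection of $\D$ with full central support, and the same holds for the analogous projection $f\in\A_\T$. There is therefore a $u\in\D$ with $u^*u=e$ and $uu^*=f$. Conjugation by $u$ carries $(e\R e,\C e)$ onto $(f\R f,\C f)$, which is the skeleton of $(\T,\B)$.
\end{remark}

\end{document}
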